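\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\cD}{\mathcal D}
\newcommand{\cW}{\mathcal W}
\newcommand{\cK}{\mathcal K}
\newcommand{\Cc}{\mathcal C_0^\infty}
\newcommand{\curl}{\mathrm{curl}}
\newcommand{\curlop}{\nabla\times}
\newcommand{\wt}{\widetilde}
\newcommand{\rh}{\rightharpoonup}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\dv}{div}

\title[Optimizers in Sobolev inequalities modulo a kernel]{Optimizers in Sobolev inequalities modulo a kernel and the limits of the Sobolev-curl constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be any homogeneous first order operator with constant coefficients in $\R^N$ and let $1\le p\le N$. We show that whenever the Sobolev inequality for $A$ modulo its kernel holds, it has an optimizer, and minimizing sequences are compact up to translations and dilations. The best constant is continuous on the closed interval $[1,N]$. This extends a theorem of Mederski and Szulkin on the curl in $\R^3$ with $1<p<3$. For the curl we also determine how the constant behaves at both ends of the range. In particular,
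$$S_{p,\curl}=S_{1,\curl}\Big(1+4(p-1)\log\frac1{p-1}+O(p-1)\Big)\quad\text{as }p\to1,$$
and the curl of every ground state of the critical $p$-curl-curl equation collapses onto a Jordan curve, with a core whose width is of order $(p-1)^2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $N\ge2$ and let $|\cdot|_r$ denote the norm in $L^r(\R^N)$. For $1<p<N$ and $p^*:=Np/(N-p)$, the best constant $S_p$ in the inequality $|\nabla u|_p^p\ge S_p|u|_{p^*}^p$ is attained, and by a theorem of Lions \cite{Lions} minimizing sequences lose compactness only through translations and dilations. If the gradient is replaced by an operator with a large kernel, such as the curl, then $u$ can be controlled only modulo this kernel. We study the optimizers in all inequalities of this kind.

Let $V,V'$ be finite-dimensional Euclidean spaces and let $A=\sum_{j=1}^NA_j\partial_j\ne0$, where the maps $A_j:V\to V'$ are linear. We write $A(\xi):=\sum_j\xi_jA_j$ and $A^*:=-\sum_jA_j^T\partial_j$. For $1\le p\le N$, with $N^*:=\infty$, let
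$$\cD_A^p:=\{u\in L^{p^*}(\R^N,V):Au\in L^p\},\qquad \cW:=\{w\in\cD^p_A:Aw=0\}.$$
If $p=1$, we allow $Au$ to be a finite measure, and $|Au|_1$ is then its total variation. Let $S_{p,A}\ge0$ be the largest constant such that
\begin{equation}\label{ineq}
|Au|_p^p\ge S_{p,A}\,[u]_p^p\quad\text{for all }u\in\cD^p_A,\qquad\text{where }[u]_p:=\inf_{w\in\cW}|u+w|_{p^*}.
\end{equation}
An \emph{optimizer} is a field $u\notin\cW$ for which equality holds. For $1<p<N$ the associated equation is
\begin{equation}\label{eq}
A^*(|Au|^{p-2}Au)=|u|^{p^*-2}u\quad\text{in }\R^N.
\end{equation}
Its \emph{ground states} are the nontrivial critical points of least energy of $J(u):=\frac1p|Au|_p^p-\frac1{p^*}|u|_{p^*}^{p^*}$ on $\cD_A^p$.

For the curl in $\R^3$, optimizers were found by Mederski and Szulkin \cite{MS1} for $p=2$ and by Frank and Loss \cite{FL} for $p=3/2$. The main theorem of \cite{MS2} gives existence and compactness for all $1<p<3$. It also gives the bound $S_{p,\curl}>S_p\mathcal H_p$, where $\mathcal H_p$ is the best constant in $|\curlop v|_p^p\ge\mathcal H_p|\nabla v|_p^p$ for divergence-free $v$. Later work treats a second order curl-curl inequality \cite{AMS}, shows that the Loss--Yau field is not optimal for $p=3/2$ \cite{BM,WZ}, and describes the toroidal and poloidal extremals for this exponent \cite{M}.

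Our first result removes the restrictions on the operator, the dimension and the exponent. Recall that $A$ has \emph{constant rank} if the rank of $A(\xi)$ is the same for all $\xi\ne0$, and that $A$ is \emph{canceling} if $\bigcap_{\xi\ne0}\im A(\xi)=\{0\}$. Measures converge \emph{strictly} if they converge weakly and their total variations converge to that of the limit.

\begin{Th}\label{main1}
Let $1\le p\le N$.\\
(a) The function $p\mapsto S_{p,A}$ is continuous on $[1,N]$. It is positive at $p$ if and only if $A$ has constant rank and, in addition, $A$ is canceling if $p=1$ and $A^*$ is canceling if $p=N$.\\
(b) Let $S_{p,A}>0$ and let $(u_n)$ be a minimizing sequence with $|Au_n|_p=1$. Then there are $s_n>0$, $y_n\in\R^N$, $w_n\in\cW$ and an optimizer $u$ such that, along a subsequence,
$$\wt u_n:=s_n^{N/p^*}(u_n+w_n)(s_n\cdot+y_n)\to u\ \text{ in }L^{p^*},\qquad A\wt u_n\to Au\ \text{ in }L^p\ \text{ (strictly if $p=1$)}.$$
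If $p<N$, then $w_n$ is the minimizer in the definition of $[u_n]_p$.\\
(c) $S_{p,A}$ is attained whenever it is positive. If moreover $1<p<N$, then the ground states of \eqref{eq} are precisely the optimizers with $[u]_p=|u|_{p^*}$ and $|Au|_p^p=|u|_{p^*}^{p^*}$. Their energy is $\frac1NS_{p,A}^{N/p}$.
\end{Th}

So the only hypothesis needed for existence and compactness is that the inequality holds. For the curl we obtain the whole range $1\le p\le3$, and for the exterior derivative on $k$-forms, $1\le k\le N-2$, the whole range $1\le p\le N$. The symmetric gradient and the Dirac operator are covered too. Operators of higher order are treated in Theorem \ref{higher}.

The positivity criterion in (a) is largely known. The endpoint inequalities are due to Bourgain and Brezis \cite{BB}, Van Schaftingen \cite{VS} and Rai\c t\u a \cite{R}. Guerra and Rai\c t\u a \cite{GR} showed that constant rank is necessary for the stronger estimate of the full gradient. The main point of (a) is the continuity up to the endpoints. It shows that $S_{p,\curl}$ is bounded away from $0$, whereas $S_p\mathcal H_p\to0$ both as $p\to3$ and, by Ornstein's theorem \cite{O}, as $p\to1$.

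For the curl we can describe these limits precisely. If $F$ is the curl of a field in $L^{3/2}(\R^3,\R^3)$, let
$$\|F\|:=S_{1,\curl}\min\{|h|_{3/2}:\curlop h=F\}.$$
For $p=1$, inequality \eqref{ineq} then reads $\|F\|\le|F|_1$. A \emph{loop} of period $L$ is a $1$-Lipschitz map $\gamma:\R/L\mathbb Z\to\R^3$. It is \emph{$M$-regular} if $|\gamma(s)-\gamma(t)|\ge|s-t|/M$, where $|s-t|$ is the distance in $\R/L\mathbb Z$. In this case its image is a Jordan curve. We denote by $d_\gamma$ the distance to the image of $\gamma$, and by $T_\gamma$ the divergence-free measure
$$T_\gamma(\vp):=\frac1L\int_0^L\langle\vp(\gamma(s)),\gamma'(s)\rangle\,ds.$$

\begin{Th}\label{main2}
Let $N=3$ and $A=\curl$.\\
(a) As $\eps\to0^+$,
$$S_{1+\eps,\curl}=S_{1,\curl}\Big(1+4\eps\log\frac1\eps+O(\eps)\Big),\qquad
S_{3-\eps,\curl}=S_{1,\curl}^3\Big(1+\frac43\eps\log\frac1\eps+O(\eps)\Big).$$
(b) There is $M$ with the following property. If $\eps>0$ is small and $u$ is a ground state of \eqref{eq} with $p=1+\eps$, then $\curlop u\in L^1$, and for $F:=\curlop u/|\curlop u|_1$ there is an $M$-regular loop $\gamma$, of period $L$, such that
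$$\|F-T_\gamma\|^2\le M\eps\qquad\text{and}\qquad |F|\big(\{d_\gamma>t\eps^2L\}\big)\le Mt^{-1/4}\quad\text{for }1\le t\le\eps^{-2}.$$
The width $\eps^2L$ is exact: if $t\ge2$, then $|F|(D)\le M/\log t$ for every set $D$ of volume at most $\eps^4L^3/t$.\\
(c) If $p$ is close to $1$, no ground state has the form $\beta(|(x_1,x_2)|,x_3)(-x_2,x_1,0)$.
\end{Th}

Part (c) confirms, for $p$ near $1$, an expectation expressed in \cite{MS2}. By the duality of \cite[Section 2]{M}, part (b) also describes the field $|u|^{p^*-2}u$ for ground states with $p$ near $3$. The proof of Theorem \ref{main2} rests on the following quantitative statement for $p=1$.

\begin{Th}\label{main3}
There is $M$ such that for every divergence-free measure $F$ in $\R^3$ with $|F|_1=1$ and $\|F\|\ge1-\eta$, $0<\eta\le1/24$, there is an $M$-regular loop $\gamma$, of period $L$, with
$$\|F-T_\gamma\|^2\le M\eta\qquad\text{and}\qquad|F|\big(\{d_\gamma>\rho L\}\big)\le M(\eta^2/\rho)^{1/4}\quad\text{for }0<\rho\le1.$$
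\end{Th}

Questions about best constants in such circulation inequalities go back to Brezis and Van Schaftingen \cite{BVS}. We expect the optimal loops to be circles, but we have not been able to prove this. We do not determine the value of $S_{p,\curl}$ for any $p$.

The proofs in \cite{FL,MS1,MS2} rely on local compactness under the nonlinear constraint $\dv(|u|^{p^*-2}u)=0$. We avoid this constraint by writing $S_{p,A}^{-1/p}$ as the norm of a bilinear form, to which we apply the defect measure argument of Lions \cite{Lions}. The exponent is allowed to vary along the sequence, and no bound on the constants is assumed in advance. For Theorem \ref{main3} we reduce the problem to loops, as Bourgain and Brezis did by means of Smirnov's theorem \cite{Sm}. We then cut loops along chords, an idea taken from Hernandez and Spector \cite{HS}. Uniform convexity shows that a sufficiently short cut gains more than it costs, so nothing is lost in the constant.

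Section \ref{sec:setting} contains the duality and the positivity criterion. Theorem \ref{main1} is proved in Section \ref{sec:main}, Theorem \ref{main3} in Section \ref{sec:fil} and Theorem \ref{main2} in Section \ref{sec:asym}. Section \ref{sec:higher} deals with operators of higher order. The appendix collects estimates for the potential of a loop.

\section{Functional setting and preliminaries}\label{sec:setting}

We write $\lesssim$ for an inequality up to a constant factor. Let $q:=(p^*)'$, so that
$$\frac1p+\frac1q=1+\frac1N,\qquad\text{and let}\qquad C_p=C_p(A):=S_{p,A}^{-1/p}\in(0,\infty].$$
For the curl, the identity $C_p=C_q$ below is found in \cite{M} if $1<p<3$ and in \cite{BB} if $p=1$.

\begin{Lem}\label{dual}
Let $1\le p\le N$ and $u\in\cD^p_A$.\\
(i) The infimum $[u]_p$ is attained and equals $\sup\{\int\langle u,A^*\vp\rangle\,dx:\vp\in\Cc,\ |A^*\vp|_q\le1\}$.\\
(ii) There are $\psi_j\in\Cc$ such that $\psi_j\to u$ in $L^{p^*}$ (weakly$^*$ if $p=N$) and $A\psi_j\to Au$ in $L^p$ (strictly if $p=1$).\\
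(iii) $C_p(A)=C_q(A^*)$, and $p\mapsto C_p$ is lower semicontinuous on $[1,N]$.
\end{Lem}

\begin{proof}
We have $L^{p^*}=(L^q)^*$, and $\cW$ is the annihilator of $A^*\Cc$. So (i) follows from the Hahn--Banach theorem. Since $N\ge2$, there are $\chi_j\in\Cc(\R^N,[0,1])$ with $\chi_j=1$ on $B(0,j)$ and $|\nabla\chi_j|_N\to0$. Then
$$|A(\chi_ju)-\chi_jAu|_p\lesssim|\nabla\chi_j|_N|u|_{p^*}\to0,$$
and mollifying $\chi_ju$ gives (ii). By (i) and (ii),
$$C_p=\sup\frac{\int\langle\psi,A^*\vp\rangle\,dx}{|A\psi|_p|A^*\vp|_q},$$
where $\psi,\vp\in\Cc$ are such that the denominator is not $0$. This expression is symmetric in $(A,p)$ and $(A^*,q)$, and each quotient is continuous in $p$.
\end{proof}

\begin{Lem}\label{rank}
If $C_p<\infty$ for some $p\in[1,N]$, then $A$ has constant rank.
\end{Lem}

\begin{proof}
Let $|\xi|=1$ and let $\sigma>0$ be a singular value of $A(\xi)$. There are unit vectors $a,b$ with $A(\xi)a=\sigma b$ and $A(\xi)^Tb=\sigma a$. Write $x=t\xi+x'$ with $x'\perp\xi$. Fix nonzero $f\in\Cc(\R)$ and $g\in\Cc(\R^{N-1})$, and put
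$$\psi:=f(t)g(\sigma x')a,\qquad\vp:=f'(t)g(\sigma x')b.$$
Both $A\psi$ and $A^*\vp$ are $O(\sigma)$ and are supported in a set of volume $O(\sigma^{1-N})$. As $\int ff'\,dt=0$, we obtain
$$\sigma^{2-N}|f'|_2^2|g|_2^2=\int\langle A\psi,\vp\rangle\,dx\le C_p|A\psi|_p|A^*\vp|_q\lesssim C_p\,\sigma^{2-N+1/N}.$$
So the nonzero singular values of $A(\xi)$ are bounded away from $0$ on the unit sphere. Singular values are continuous in $\xi$ and the sphere is connected, hence the rank is constant.
\end{proof}

From now on $A$ has constant rank. Let $P(\xi)$ be the orthogonal projection of $V$ with kernel $\ker A(\xi)$, and let $A(\xi)^\dagger$ be the Moore--Penrose inverse. Both are smooth for $\xi\ne0$. The multiplier $P$ is a symmetric Calder\'on--Zygmund operator, bounded on $L^r$ locally uniformly in $r\in(1,\infty)$. The multiplier $-iA(\xi)^\dagger$ is the convolution with a kernel $K$ which is smooth away from $0$ and homogeneous of degree $1-N$.

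Let $p<N$. The identities
$$APu=Au,\qquad Pu=K*Au$$
hold for test fields and extend to $\cD^p_A$ by Lemma \ref{dual}(ii). Hence $\cW$ is the kernel of $P$ in $L^{p^*}$, and the closure of $A^*\Cc$ in $L^q$ is $PL^q$. Consequently
\begin{equation}\label{bil}
[u]_p\le|Pu|_{p^*}\lesssim[u]_p,\qquad [u]_p=\max\Big\{\int\langle u,G\rangle\,dx:G=PG,\ |G|_q=1\Big\}.
\end{equation}

\begin{Lem}\label{local}
(i) Let $p_n\to p\in[1,N)$, let $|F_n|_{p_n}\le1$ and let $F_n\to F$ in distributions. Then $|F|_p\le1$ and $K*F_n\to K*F$ in $L^r_{loc}$ for all $r<p^*$.\\
(ii) Let $C_1<\infty$ and let $F$ be a finite measure with $A(K*F)=F$. Then $K*F\in\cD^1_A$ and $F$ has no atoms.
\end{Lem}

\begin{proof}
(i) The first claim follows by testing. Split $K$ smoothly into a part supported in $|x|\le\delta$, a part supported in $|x|\ge1/\delta$, and a part in $\Cc$. For small $\delta$, the first part is small in $L^s$ for any given $s<N/(N-1)$, and the second is small in $L^{p'}$ and $L^{p_n'}$, uniformly for large $n$. By Young's inequality their contributions are uniformly small in $L^r_{loc}$. The contribution of the third part converges locally uniformly.

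(ii) Let $v:=K*F$. Then $\int_{B(0,2R)}|v|\,dx\lesssim R$. Take $\chi\in\Cc(B(0,2))$ equal to $1$ on $B(0,1)$, and let $\psi_R$ be the mollification of $\chi(\cdot/R)v$ at scale $1/R$. Then $|A\psi_R|_1\lesssim1$ and $A\psi_R\to F$ as $R\to\infty$. By \eqref{bil}, $K*A\psi_R=P\psi_R$ is bounded in $L^{1^*}$, and by (i) it tends to $v$. So $v\in L^{1^*}$. Testing $F=Av$ with $\chi((\cdot-x)/r)$ gives $|F(\{x\})|\lesssim\lim_{r\to0}|v|_{L^{1^*}(B(x,2r))}=0$.
\end{proof}

\begin{Lem}\label{pos}
$C_p<\infty$ for $1<p<N$. Moreover, $C_1<\infty$ if and only if $A$ is canceling.
\end{Lem}

\begin{proof}
The first claim follows from \eqref{bil} and the Hardy--Littlewood--Sobolev inequality. If $e\in\bigcap_{\xi\neq0}\im A(\xi)$, then $F=e\delta_0$ satisfies $A(K*F)=F$. So $C_1<\infty$ forces $e=0$ by Lemma \ref{local}(ii).

For the converse we follow \cite{R}. Write the characteristic polynomial of $A(\xi)A(\xi)^T$ as $t^m\pi_\xi(t)$ with $\pi_\xi(0)\ne0$ for $\xi\ne0$. Then $\Lambda(\xi):=\pi_\xi(A(\xi)A(\xi)^T)$ is a homogeneous polynomial with $\ker\Lambda(\xi)=\im A(\xi)$. By \cite[Theorem 1.4]{VS}, if $\bigcap_{\xi\ne0}\ker\Lambda(\xi)=\{0\}$, then every $F\in L^1$ with $\Lambda(D)F=0$ satisfies $|F|_{\dot W^{-1,1^*}}\lesssim|F|_1$. Taking $F=A\psi$ and using Mikhlin's theorem, we get $|K*A\psi|_{1^*}\lesssim|A\psi|_1$ for $\psi\in\Cc$.
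\end{proof}

\section{Proof of Theorem \ref{main1}}\label{sec:main}

Let $X:=\R^N\cup\{\infty\}$ be the one-point compactification. The symbol $\rh$ denotes weak convergence of measures on $X$.

\begin{Th}\label{cc}
Let $p_n\to p\in[1,N)$ and $C_p<\infty$. Let $u_n\in\cD^{p_n}_A$ and $G_n=PG_n\in L^{q_n}$ satisfy
$$|Au_n|_{p_n}=|G_n|_{q_n}=1,\qquad C_{p_n}^{-1}\int\langle u_n,G_n\rangle\,dx\to1,$$
\begin{equation}\label{norm}
\int_{B(0,1)}|G_n|^{q_n}\,dx=\sup_{y\in\R^N}\int_{B(y,1)}|G_n|^{q_n}\,dx=\frac12.
\end{equation}
Then $C_{p_n}\to C_p$. Moreover, there are $v\in\cD^p_A$ and $G=PG\in L^q$ with $\int\langle v,G\rangle\,dx=C_p$ such that, along a subsequence, $Au_n\to Av$ and $G_n\to G$ in distributions, and
$$|Au_n|^{p_n}\rh|Av|^p,\qquad|G_n|^{q_n}\rh|G|^q.$$
These two limits are probability measures on $\R^N$ without atoms.
\end{Th}

The transformation $(u,G)\mapsto(s^{N/p^*}u(s\cdot+y),s^{N/q}G(s\cdot+y))$ preserves $|Au|_p$, $|G|_q$ and the pairing. So \eqref{norm} can always be achieved.

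\begin{proof}
We pass to subsequences without further mention. By Lemma \ref{dual}(iii), $C_p/C_{p_n}\to\lambda\in[0,1]$. Let $v_n:=Pu_n=K*Au_n$. By \eqref{bil}, $|v_n|_{p_n^*}\lesssim C_{p_n}$. By Lemma \ref{local}, and the Hardy--Littlewood--Sobolev inequality if $p>1$, we have $v_n\to v$ in $L^r_{loc}$ for $r<p^*$, where $v\in\cD^p_A$ and $|Av|^p$ has no atoms. Also $G_n\to G\in L^q$ in distributions. Testing $G_n$ with $\vp-P\vp$, $\vp\in\Cc$, which is smooth and $O(|x|^{-N})$, we see that $G=PG$. Finally,
$$|Au_n|^{p_n}\rh\alpha\ge|Av|^p,\qquad|G_n|^{q_n}\rh\beta\ge|G|^q,$$
where $\alpha$ and $\beta$ are probability measures on $X$.

Since the exponents vary, we subtract smooth approximations of the limits. Take $\psi_j$ as in Lemma \ref{dual}(ii) for $v$, and take $H_j\in A^*\Cc$ with $H_j\to G$ in $L^q$. For $j=j(n)$ put
$$\wt v_n:=v_n-\psi_j,\qquad\wt G_n:=G_n-H_j.$$
Each of the relations
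\begin{gather}
|A\psi_j|^{p_n}\rh|Av|^p,\qquad|H_j|^{q_n}\rh|G|^q,\qquad|\psi_j|_{p_n^*}\to|v|_{p^*},\label{diag}\\
\int\langle\psi_j,G_n\rangle\,dx\to\int\langle v,G\rangle\,dx,\qquad\int\langle v_n-\psi_j,H_j\rangle\,dx\to0\notag
\end{gather}
holds if we let first $n\to\infty$ and then $j\to\infty$. Weak convergence of bounded measures on $X$ is metrizable, so all of them hold if $j(n)\to\infty$ slowly enough. As $|\wt v_n|_{p_n^*}\lesssim C_{p_n}$, we may assume
$$|A\wt v_n|^{p_n}\rh\wt\alpha,\qquad|\wt G_n|^{q_n}\rh\wt\beta,\qquad C_{p_n}^{-1}\langle\wt v_n,\wt G_n\rangle\rh\nu.$$
We have $\int\langle u_n,G_n\rangle\,dx=\int\langle v_n,G_n\rangle\,dx$ and $\langle v_n,G_n\rangle=\langle\psi_j,G_n\rangle+\langle\wt v_n,H_j\rangle+\langle\wt v_n,\wt G_n\rangle$. Therefore
\begin{equation}\label{split}
1=\frac{\lambda}{C_p}\int\langle v,G\rangle\,dx+\nu(X).
\end{equation}
Let $\chi$ be smooth and constant outside a ball $B$.

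\medskip
\emph{Claim 1. The field $R_n:=\chi\wt G_n-P(\chi\wt G_n)$ satisfies $|R_n|_{q_n}\to0$.}\\
We have $R_n=(\chi P-P\chi)\wt G_n$. The kernel of this commutator is bounded by a multiple of $\min\{|x-y|^{1-N},|x-y|^{-N}\}$, and it vanishes unless $x\in B$ or $y\in B$. Split it smoothly into a part with $|x-y|\le\delta$, a part with $|x-y|\ge1/\delta$, and a part in $\Cc(\R^N\times\R^N)$. By the inequalities of Young and H\"older, the norms of the first two operators on $L^{q_n}$ tend to $0$ with $\delta$, uniformly in $n$. Here we use $1<q<\infty$. The third operator maps $\wt G_n$ to fields which have a common compact support and tend to $0$ uniformly, because $\wt G_n\to0$ in distributions.

\medskip
\emph{Claim 2. $\nu$ is purely atomic and $|\nu(\{x\})|\le\alpha(\{x\})^{1/p}\beta(\{x\})^{1/q}$ for all $x\in X$.}\\
By \eqref{bil},
$$\Big|\int\chi^2\langle\wt v_n,\wt G_n\rangle\,dx\Big|\le C_{p_n}|A(\chi\wt v_n)|_{p_n}|P(\chi\wt G_n)|_{q_n}+|\chi\wt v_n|_{p_n^*}|R_n|_{q_n}.$$
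Here $A(\chi\wt v_n)=\chi A\wt v_n+A(\nabla\chi)\wt v_n$. The last term tends to $0$ in $L^{p_n}$, since $\wt v_n\to0$ in $L^r_{loc}$ for $r<p^*$. Dividing by $C_{p_n}$ and using Claim 1, we get
$$\Big|\int\chi^2\,d\nu\Big|\le\Big(\int|\chi|^p\,d\wt\alpha\Big)^{1/p}\Big(\int|\chi|^q\,d\wt\beta\Big)^{1/q}.$$
The functions $\chi$ are dense in $\mathcal C(X)$. Hence for all Borel sets $D\subset X$,
$$|\nu(D)|\le\wt\alpha(D)^{1/p}\wt\beta(D)^{1/q}\le(\wt\alpha+\wt\beta)(D)^{1+1/N}.$$
A set which contains no atom of $\wt\alpha+\wt\beta$ can be divided into pieces of arbitrarily small measure, so $\nu$ vanishes on it. The limit measures in \eqref{diag} have no atoms. Minkowski's inequality therefore gives $\wt\alpha(\{x\})=\alpha(\{x\})$ and $\wt\beta(\{x\})=\beta(\{x\})$, and the claim follows.

\medskip
Let $x_1,x_2,\ldots$ be the atoms of $\nu$. Put $a_i:=\alpha(\{x_i\})$ and $b_i:=\beta(\{x_i\})$, as well as $a_0:=|Av|_p^p$ and $b_0:=|G|_q^q$. Then $\sum_{i\ge0}a_i\le1$ and $\sum_{i\ge0}b_i\le1$. Since $1/q=1/N+1/p'$, it follows from \eqref{split}, Claim 2 and H\"older's inequality that
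$$1\le\lambda a_0^{1/p}b_0^{1/q}+\sum_{i\ge1}a_i^{1/p}b_i^{1/q}\le\max_{i\ge0}b_i^{1/N}.$$
By \eqref{norm}, no point of $X$, including $\infty$, has $\beta$-measure larger than $1/2$. Hence $b_0=1$ and $b_i=0$ for $i\ge1$. This forces $\lambda=a_0=1$ and $\nu=0$, and all the assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
(a) The positivity criterion follows from Lemmas \ref{rank}, \ref{pos} and \ref{dual}(iii). Let $p<N$. If $C_p=\infty$, then continuity at $p$ follows from the lower semicontinuity of $C_p$. If $C_p<\infty$, it follows from Theorem \ref{cc} applied to almost optimal pairs. Continuity at $p=N$ follows from $C_p(A)=C_q(A^*)$.

(b) Let $p<N$. We may assume $|u_n|_{p^*}=[u_n]_p\to C_p$. Choose $G_n$ attaining the maximum in \eqref{bil}, and rescale so that \eqref{norm} holds. By Theorem \ref{cc}, $Au_n\to Av$ weakly, $|Av|_p=1$ and $[v]_p=C_p$. So the convergence is strong if $p>1$ and strict if $p=1$. A weak limit $u$ of $(u_n)$ satisfies $Au=Av$, hence $|u|_{p^*}\ge C_p=\lim|u_n|_{p^*}$. By uniform convexity, $u_n\to u$ in $L^{p^*}$.

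Let $p=N$. We may assume that $(u_n)$ is bounded in $L^\infty$. Choose $\vp_n\in\Cc$ with $|A^*\vp_n|_1=1$ and $\int\langle\vp_n,Au_n\rangle\,dx\to C_N(A)=C_1(A^*)$. By Lemma \ref{dual}(ii), $Au_n$ lies in the closure of $A\Cc$ in $L^N$. After rescaling, Theorem \ref{cc} therefore applies to the operator $A^*$, the exponent $1$ and the pairs $(\vp_n,Au_n)$. It shows that $Au_n$ converges strongly in $L^N$. The limit is $Au$, where $u$ is a weak$^*$ limit of $(u_n)$. Finally, $[u_n-u]_N\le C_N|Au_n-Au|_N\to0$.

(c) Attainment follows from (b). Let $1<p<N$. Any optimizer can be normalized as in the statement by adding an element of $\cW$ and multiplying by a constant. Then $G:=|u|^{p^*-2}u$ annihilates $\cW$. So the functional $z\mapsto C_p|G|_q|Az|_p-\int\langle z,G\rangle\,dx$ is nonnegative on $\cD^p_A$ and vanishes at $u$. Differentiating at $u$ gives \eqref{eq} up to a constant factor, and testing with $u$ shows that this factor is $1$.

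Conversely, let $z\ne0$ be a critical point of $J$. Testing with $\cW$ and with $z$ gives $[z]_p=|z|_{p^*}$ and $|Az|_p^p=|z|_{p^*}^{p^*}$. By \eqref{ineq}, $J(z)=\frac1N|Az|_p^p\ge\frac1NS_{p,A}^{N/p}$, with equality if and only if $z$ is an optimizer.
\end{proof}

\section{Filaments}\label{sec:fil}

In this section and the next one, $N=3$ and $A=A^*=\curl$. This operator has constant rank and is canceling. Thus $S:=S_{1,\curl}>0$, $C_1=C_3=1/S$, and $C_p$ is bounded above and away from $0$ on $[1,3]$. Moreover, $P$ is the projection onto divergence-free fields and $K$ is the Biot--Savart kernel.

Let $Y$ be the space of curls of $L^{3/2}$-fields with the norm $\|\cdot\|$. By Lemma \ref{local}(ii) it contains all finite divergence-free measures. As in Lemma \ref{dual}(i),
\begin{equation}\label{Ynorm}
\|F\|=\sup\{F(\vp):\vp\in\Cc,\ |\curlop\vp|_3\le S\}.
\end{equation}
In particular, the norm is lower semicontinuous under convergence in distributions. If $F=\curlop h$ is a finite measure and $h\in L^{3/2}$, then the cut-off functions of Lemma \ref{dual} give
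\begin{equation}\label{parts}
F(Z)=\int\langle h,\curlop Z\rangle\,dx\quad\text{for all bounded smooth $Z$ with }\curlop Z\in L^3.
\end{equation}
The norm of $L^{3/2}$ satisfies (see \cite{BCL})
\begin{equation}\label{bcl}
|a+b|_{3/2}^2+|a-b|_{3/2}^2\ge2|a|_{3/2}^2+|b|_{3/2}^2.
\end{equation}
This holds for vector fields as well, because Euclidean spaces embed isometrically in $L^{3/2}$. It passes to the quotient space $Y$, which is therefore uniformly convex.

We shall use the following fact. If $T_{\gamma_n}\to T\ne0$ in distributions, then the periods are bounded away from $0$ and the loops meet a fixed ball, since otherwise a subsequence would tend to $0$. If the periods are also bounded above, then by the Arzel\`a--Ascoli theorem $T=T_\gamma$ for a limit loop $\gamma$. An $M$-regular loop spends time at most $4Mr$ in a ball of radius $r$. So for $M$-regular loops the periods are automatically bounded, and $\gamma$ is $M$-regular.

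The next lemma is a consequence of \cite{Sm}. We include a direct proof.

\begin{Lem}\label{loops}
If $F$ is a finite divergence-free measure and $\vp\in\Cc$, then $F(\vp)\le|F|_1\sup_\gamma T_\gamma(\vp)$.
\end{Lem}

\begin{proof}
Let $m\ge0$ be the supremum. Let $f(x)$ be the supremum of $\int_c\vp\cdot dl-m\,\mathrm{length}(c)$ over all polygonal paths $c$ from $0$ to $x$. Closing $c$ with a segment shows that $f$ is finite. Also $f(x')\ge f(x)+\int_{[x,x']}\vp\cdot dl-m|x'-x|$. So $f$ is Lipschitz and $|\vp-\nabla f|\le m$ a.e. It remains to mollify and to note that, by \eqref{parts}, $F$ annihilates bounded smooth gradients.
\end{proof}

\begin{Lem}\label{regular}
There is $M$ such that for $F$ and $\eta$ as in Theorem \ref{main3} there is an $M$-regular loop $\gamma$ with $\|F+T_\gamma\|\ge2-6\eta$.
\end{Lem}

\begin{proof}
By \eqref{Ynorm} and Lemma \ref{loops} there is a loop $\gamma_*$ with $\|F+T_{\gamma_*}\|\ge2-4\eta$. Let $\cK$ consist of the measures $T_\gamma$ of all loops whose period is at most that of $\gamma_*$. This set contains $0$, and it is closed and bounded in $Y$. By Edelstein's theorem \cite{E}, the points which have a farthest point in a given nonempty closed bounded subset of a uniformly convex Banach space are dense. Hence there are $y\in Y$ with $\|y-F\|\le\eta$ and $T\in\cK$ which maximizes $\|y+\cdot\|$ on $\cK$. Then
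$$\|F+T\|\ge2-6\eta,\qquad\|T\|\ge3/4.$$
Write $T=T_\gamma$, where the period $L$ of $\gamma$ is as small as possible. We show that $\gamma$ is $M$-regular.

Let $\Phi\in Y^*$ have norm $1$ and satisfy $\Phi(y+T)=\|y+T\|=:R\le3$. For $T'\in\cK$ apply \eqref{bcl} in $Y$ with $a=y+(T+T')/2$ and $b=(T'-T)/2$. As $\|a\|^2\ge\Phi(a)^2\ge R^2+R\,\Phi(T'-T)$, we get
\begin{equation}\label{exposed}
\|T'-T\|^2\le24\,\Phi(T-T')\quad\text{for all }T'\in\cK.
\end{equation}
Consider an arc of $\gamma$ of parameter length $\ell\in(0,L/2]$, and let $\delta\le\ell$ be the length of its chord. Close this arc and the complementary one with the chord. We obtain loops of periods $L_1=\ell+\delta$ and $L_2=L-\ell+\delta$. Their measures $T_1,T_2$ belong to $\cK$, and $L_1T_1+L_2T_2=LT$. Therefore
$$L_1\Phi(T-T_1)+L_2\Phi(T-T_2)=2\delta\,\Phi(T)\le2\delta,$$
and \eqref{exposed} yields
\begin{equation}\label{cut}
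\|T_1-T\|^2\le48\,\delta/\ell.
\end{equation}

Let $\kappa:=1/768$ and call the arc \emph{pinched} if $\delta\le\kappa\ell$. For a pinched arc, $\|T_1-T\|\le1/4$. If there is no pinched arc, then $\gamma$ is $768$-regular. Otherwise there is a shortest one. Indeed, $T_1\to0$ in distributions as $\ell\to0$, so arbitrarily short pinched arcs would give $\|T\|\le1/4$. After a dilation, which does not affect \eqref{cut}, the shortest pinched arc has length $1$.

Now choose, among the arcs with $1\le\ell\le L/2$, one with the shortest chord. From now on $\ell,\delta,L_1,T_1$ refer to this arc. Then $\delta\le\kappa$. Also $\delta>0$, for otherwise $T_1=T$ by \eqref{cut}, contrary to the minimality of $L$. By construction,
\begin{equation}\label{sep}
|\gamma(s)-\gamma(t)|\ge\min\{\kappa|s-t|,\delta\}\quad\text{for all }s,t.
\end{equation}
It suffices to prove the two claims below, in which the constants are absolute.

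\medskip
\emph{Claim 1. $\delta\gtrsim1$.}\\
The chosen arc contains $n:=\lfloor\kappa\ell/\delta\rfloor\ge1$ disjoint open parameter intervals $I_j$ of length $\delta/\kappa$. Let $s_j$ be their midpoints. By \eqref{sep}, the balls $B_j:=B(\gamma(s_j),\delta/2)$ are disjoint, and $\gamma(s)\in B_j$ only if $s\in I_j$. By \eqref{sep} again, there is a $\kappa^{-1}$-Lipschitz function $g_j$ on $\R^3$ with $g_j(\gamma(s))=s-s_j$ for $s\in I_j$. Take $\zeta_j\in\Cc(B_j,[0,1])$ equal to $1$ on $B(\gamma(s_j),\delta/4)$, with $|\nabla\zeta_j|\lesssim1/\delta$, and put
$$\vp:=-\sum_jg_j\nabla\zeta_j.$$
This field is Lipschitz, $|\vp|\lesssim1$ and $|\curlop\vp|_3\lesssim n^{1/3}$. Integrating by parts, we see that its circulations along $\gamma$ and along the chosen arc both equal $\sum_j\int\zeta_j(\gamma(s))\,ds\ge n\delta/2$. The chord contributes $O(\delta)$, and $L_1/L\le3/4$. So \eqref{Ynorm} and \eqref{cut} give
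$$\frac{n\delta}8-O(\delta)\le L_1(T_1-T)(\vp)\lesssim\sqrt{\ell\delta}\;n^{1/3}\lesssim\delta\,n^{5/6}.$$
Hence $n\lesssim1$ and $\delta\gtrsim\ell\ge1$.

\medskip
\emph{Claim 2. $L\lesssim1$.}\\
Let $T_0$ be the measure obtained by closing the shortest pinched arc. We may assume that this arc passes through $0$. Then $\|T_0-T\|\le1/4$ and $\|T_0\|\ge1/2$. By Lemma \ref{BS}(ii), $T_0$ lies in a fixed compact subset of $Y$. So by \eqref{Ynorm} there is a fixed finite family of test fields, one of which satisfies $|\curlop\vp|_3\le S$ and $T_0(\vp)\ge3/8$. Then $T(\vp)\ge1/8$. By \eqref{sep} and Claim 1, $\gamma$ spends a bounded time in the support of $\vp$. Thus $T(\vp)\lesssim1/L$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Take $\gamma$ from Lemma \ref{regular}. We may assume that $L=1$ and $\gamma(0)=0$. Let $U$ and $U+h$ be the fields of least $L^{3/2}$-norm whose curls are $ST_\gamma$ and $SF$. Both have norm at most $1$, while $|U+h/2|_{3/2}\ge1-3\eta$. By \eqref{bcl},
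$$\|F-T_\gamma\|^2\le|h|_{3/2}^2\lesssim\eta.$$
The Hessian of $a\mapsto|a|^{3/2}$ is at least $\frac34|a|^{-1/2}$ times the identity. Hence also
$$\int\frac{|h|^2}{(|U|+|h|)^{1/2}}\,dx\lesssim\int\big(|U|^{3/2}+|U+h|^{3/2}-2|U+h/2|^{3/2}\big)\,dx\lesssim\eta.$$
The second assertion is trivial for $\rho<\eta^2$, so let $\eta^2\le\rho\le1$. The tube $\Omega:=\{d_\gamma<\rho\}$ has volume $O(\rho^2)$. By Lemma \ref{BS}(iii) and H\"older's inequality, $\int_\Omega|U|^{1/2}\,dx\lesssim\rho^{3/2}$. Applying H\"older's inequality separately where $|h|\le|U|$ and where $|h|>|U|$, we obtain
\begin{equation}\label{tube}
\int_\Omega|h|\,dx\lesssim\eta^{1/2}\rho^{3/4}+\eta^{2/3}\rho^{2/3}\lesssim\rho\,(\eta^2/\rho)^{1/4}.
\end{equation}

Choose $\vp\in\Cc$ with $|\curlop\vp|_3\le S$ and $F(\vp)>1-2\eta$. Since $C_3=1/S$, there is a curl-free field $w$ with $|\vp+w|_\infty\le1$. By \eqref{parts}, a suitable mollification $Z$ of $\vp+w$ satisfies
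$$|Z|\le1,\qquad|\curlop Z|_3\le S,\qquad F(Z)>1-2\eta.$$
So $|F|-\langle Z,F\rangle$ is a nonnegative measure of mass at most $2\eta$. Let $\zeta:\R^3\to[0,1]$ be smooth, equal to $0$ near the loop and to $1$ outside $\Omega$, with $|\nabla\zeta|\lesssim1/\rho$. Using $T_\gamma(\zeta Z)=0$, \eqref{parts} and \eqref{tube}, we get
$$\int\zeta\,d|F|\le2\eta+(F-T_\gamma)(\zeta Z)=2\eta+\frac1S\int\langle h,\zeta\,\curlop Z+\nabla\zeta\times Z\rangle\,dx\lesssim\eta^{1/2}+(\eta^2/\rho)^{1/4}.$$
Since $\rho\le1$, this completes the proof.
\end{proof}

\section{Proof of Theorem \ref{main2}}\label{sec:asym}

Let $1<p\le3/2$ and let $u$ be a ground state. Put
$$F:=\curlop u,\qquad G:=|u|^{p^*-2}u,\qquad z:=|F|^{p-2}F,\qquad\mu:=(|F|^p+|G|^q)\,dx.$$
Then $\curlop z=G$ and $z\in L^{p'}=L^{q^*}$. We translate and dilate $u$ so that $G/|G|_q$ satisfies \eqref{norm}. By Theorem \ref{main1}(c), Theorem \ref{cc} applies to any sequence of such pairs $(u/|F|_p,G/|G|_q)$. Hence the measures $\mu$ are uniformly small on small balls and outside large balls. In this section the constants do not depend on $p$ or $u$.

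\begin{Lem}\label{decay}
There is $a>0$ such that $\mu(B(x,r))\lesssim r^a$ and $\mu(\R^3\setminus B(0,r))\lesssim r^{-a}$ for all $x$ and $r$.
\end{Lem}

\begin{proof}
We use the hole-filling method. Let $\Omega_1\subset\Omega_2\subset\Omega_3$ be concentric balls of radii $r,2r,4r$, or the exteriors of concentric balls of radii $4r,2r,r$. Let $D_i:=\Omega_{i+1}\setminus\Omega_i$.

If $H\in L^s$, $1<s<3$, is divergence-free, then there is a divergence-free field $H^{(i)}$ with
$$H^{(i)}=H\text{ in }\Omega_i,\qquad H^{(i)}=0\text{ outside }\Omega_{i+1},\qquad|H^{(i)}|_{L^s(D_i)}\lesssim|H|_{L^s(D_i)}.$$
To see this, take a cut-off function $\chi$ for the pair $\Omega_i\subset\Omega_{i+1}$, with $|\nabla\chi|\lesssim1/r$. Then $\dv(\chi H)=\langle\nabla\chi,H\rangle$ has mean zero on $D_i$. The Poincar\'e inequality holds in $L^{s'}(D_i)$ with a constant $O(r)$ independent of $s$. By the Hahn--Banach theorem, $\langle\nabla\chi,H\rangle$ is therefore the divergence of a field which vanishes outside $D_i$ and has $L^s$-norm $\lesssim|H|_{L^s(D_i)}$. We subtract this field from $\chi H$.

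The field $u-K*F^{(2)}$ is curl-free in the simply connected set $\Omega_2$, so it coincides there with an element of $\cW$. Hence
$$\int\langle u,G^{(1)}\rangle\,dx=\int\langle K*F^{(2)},G^{(1)}\rangle\,dx\le C_p|F^{(2)}|_p|G^{(1)}|_q\lesssim\mu(\Omega_3)^{4/3}.$$
Since $\langle u,G\rangle=|G|^q=|u|^{p^*}$, H\"older's inequality on $D_1$ gives $\int_{\Omega_1}|G|^q\,dx\lesssim\mu(\Omega_3)^{4/3}+\mu(D_1)$. The same argument with $(z,G,F,q)$ in place of $(u,F,G,p)$ gives this bound for $\int_{\Omega_1}|F|^p\,dx$. Thus
$$\mu(\Omega_1)\le C\mu(\Omega_3)^{4/3}+C\big(\mu(\Omega_3)-\mu(\Omega_1)\big).$$
It follows that $\mu(\Omega_1)\le\theta\mu(\Omega_3)$ with a fixed $\theta<1$ whenever $\mu(\Omega_3)$ is small. Iteration completes the proof.
\end{proof}

From now on $\eps:=p-1$ is small.

\begin{Lem}\label{test}
$\log(C_p/C_1)\ge4\eps\log\eps-O(\eps)$.
\end{Lem}

\begin{proof}
Let $(v,G_0)$ be a limit pair given by Theorem \ref{cc} for a sequence of ground states with exponents tending to $1$. Then $|G_0|_3=|\curlop v|_1=\|\curlop v\|=1$ and $\int\langle v,G_0\rangle\,dx=C_1$. Letting $\eta\to0$ in Theorem \ref{main3}, we find that $\curlop v=T_\gamma$ for an $M$-regular loop. After a translation and a dilation it has period $1$ and passes through $0$. We may take $v=K*T_\gamma$.

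By the equality case in H\"older's inequality, $|G_0|^3$ is proportional to $|U|^{3/2}$, where $U$ is the minimal potential of $T_\gamma$. So Lemma \ref{BS}(iii) gives
\begin{equation}\label{G0}
|G_0|_{L^3(\{d_\gamma<\rho\})}\lesssim\rho^{1/6}.
\end{equation}
The decay in Lemma \ref{decay} passes to the limit, hence $G_0\in L^s$ for some $s<3$. By interpolation, $|G_0|_q\le1+O(\eps)$.

Let $v_\delta$ be the mollification of $v$ at a small scale $\delta$. Then $|\curlop v_\delta|_1\le1$ and $|\curlop v_\delta|_\infty\le C\delta^{-2}$, so $|\curlop v_\delta|_p\le(C\delta^{-2})^\eps$. By Lemma \ref{BS}, the $L^{3/2}$-norm of $v-v_\delta$ is $O(\delta^{1/3})$ on $\{d_\gamma<2\delta\}$ and $O(\delta)$ on $\{d_\gamma\ge1\}$. On $\{\rho\le d_\gamma<2\rho\}$, where $2\delta\le\rho\le1$, it is $O(\delta\rho^{-2/3})$. Using \eqref{G0} and summing over dyadic $\rho$, we get $\int|v-v_\delta||G_0|\,dx\lesssim\delta^{1/2}$. With $\delta=\eps^2$ it follows that
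$$C_1-O(\eps)\le\int\langle v_\delta,G_0\rangle\,dx\le C_p\,(C\eps^{-4})^\eps(1+O(\eps)).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
We prove (a) and (b) together. Multiply the ground state by a constant so that $|F|_p=1$ and $[u]_p=C_p$. By Lemma \ref{decay} and H\"older's inequality on balls and on dyadic annuli, there is $b>0$ such that
\begin{equation}\label{Fdecay}
|F|(B(x,r))\lesssim r^b\quad\text{for }r\le1,\qquad|F|(\R^3\setminus B(0,r))\lesssim r^{-b}\quad\text{for }r\ge1.
\end{equation}
In particular, $|F|_1\le|B(0,r)|^{1/p'}+Cr^{-b}$ for all $r\ge1$. So $|F|_1\le1+o(1)$ as $\eps\to0$.

\medskip
\emph{Claim. $\log\|F\|\ge\log(C_p/C_1)-O(\eps)$.}\\
Let $v:=K*F$. The part of $K$ with $r\le|x|<2r$ contributes to $v$ a field with $L^1$-norm $O(r)$ and $L^\infty$-norm $O(r^{-2}\min\{r^b,1\})$. Summing over dyadic $r$, we see that $|v|_s\lesssim1$ if $s>3/2$ is fixed and close to $3/2$. Let $U$ be the field of least $L^{3/2}$-norm with curl $F$. By Lemma \ref{meyers}, $|U|_s\lesssim1$. Thus, with some $\theta=O(\eps)$,
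$$C_p\le|U|_{p^*}\le|U|_{3/2}^{1-\theta}|U|_s^\theta\le(C_1\|F\|)^{1-\theta}C^\theta,$$
which proves the claim.

\medskip
Put
$$\eta:=\eps+1-\|F\|/|F|_1\ge\eps,\qquad f:=|F|/|F|_1.$$
By the claim and the continuity of $C_p$, $\eta\to0$ as $\eps\to0$. Let $\gamma$ be given by Theorem \ref{main3} for $F/|F|_1$ and $\eta$. By Theorem \ref{cc}, every sequence of the measures $F/|F|_1$ with $\eps\to0$ has a subsequence with a nonzero limit, and the measures $T_\gamma$ have the same limit. So for small $\eps$ the period $L$ is bounded above and away from $0$, and the loop lies in a fixed ball. Theorem \ref{main3} and \eqref{Fdecay} now give
\begin{equation}\label{logm}
\int f\log(1+d_\gamma/\eta^2)\,dx=\int_0^\infty\frac1{\eta^2+\rho}\int_{\{d_\gamma>\rho\}}f\,dx\,d\rho\lesssim1.
\end{equation}

Let $g$ be positive, bounded and integrable. By the inequalities of Jensen and H\"older,
$$\exp\Big(\frac1{p'}\int f\log g\,dx\Big)\le\int fg^{1/p'}\,dx\le|f|_p|g|_1^{1/p'}.$$
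As $|f|_p=1/|F|_1$ and $1/p'=\eps/p$, this means that
\begin{equation}\label{gibbs}
\log|F|_1\le\frac\eps p\Big(\log|g|_1-\int f\log g\,dx\Big).
\end{equation}
Take $g:=(1+d_\gamma/\eta^2)^{-4}$. The volume of $\{d_\gamma<\rho\}$ is $O(\rho^2+\rho^3)$, so $|g|_1\lesssim\eta^4$. By \eqref{logm} and $\eps\le\eta\le1$ we get $\log|F|_1\le4\eps\log\eta+O(\eps)$. We combine this with Lemma \ref{test}, the claim and the definition of $\eta$:
\begin{align*}
4\eps\log\eps-O(\eps)\le\log\frac{C_p}{C_1}&\le\log|F|_1-\eta+O(\eps)\\
&\le4\eps\log\eps+\eps\Big(4\log\frac\eta\eps-\frac\eta\eps+O(1)\Big).
\end{align*}
Consequently
\begin{equation}\label{final}
\eta=O(\eps),\qquad\log\frac{C_p}{C_1}=4\eps\log\eps+O(\eps),\qquad\log|F|_1=4\eps\log\eps+O(\eps).
\end{equation}

Since $S_{p,\curl}=C_p^{-p}$, the first formula in (a) follows. The second follows from $C_{3-\eps}=C_{1+\eps/(9-4\eps)}$.

The first two estimates in (b) are those of Theorem \ref{main3}, because $\eta=O(\eps)$. Let $D$ have volume at most $\eps^4L^3/t$, and replace $g$ by $tg$ on $D$. We still have $|g|_1\lesssim\eps^4$, while $\int f\log g\,dx$ increases by $\log t\int_Df\,dx$. Comparing \eqref{gibbs} with \eqref{final}, we obtain $\log t\int_Df\,dx\lesssim1$.

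(c) Suppose there are ground states of this form with $p\to1$. After our normalization, each of their curls is equivariant under all isometries, including reflections, which fix some line pointwise. By Lemma \ref{decay} and rotation invariance, these lines meet a fixed ball. As in the proof of Lemma \ref{test}, a subsequence of the normalized curls tends to $T_\gamma$ for a regular loop $\gamma$. This limit is equivariant with respect to a limit line. A Jordan curve which is invariant under the rotations about a line is a circle around it. But a reflection in a plane containing the line reverses the orientation of this circle, a contradiction.
\end{proof}

\section{Operators of higher order}\label{sec:higher}

Let $A=\sum_{|\alpha|=k}A_\alpha\partial^\alpha\ne0$ with $k\ge2$, and let $1\le p<N$. Now $\cD^p_A$ denotes the space of fields $u=\nabla^{k-1}\omega\in L^{p^*}$ with $A\omega\in L^p$, with the same convention for $p=1$. Since $A\omega$ is a linear combination of first derivatives of $u$, we write $Au$ for it. We define $\cW$, $[u]_p$ and $S_{p,A}$ as before.

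\begin{Th}\label{higher}
Parts (a) and (b) of Theorem \ref{main1} hold for $A$ on the interval $[1,N)$. In particular, $S_{p,A}$ is attained whenever it is positive.
\end{Th}

\begin{proof}
For $p<N$ the proof did not use the identity $C_p(A)=C_q(A^*)$. The rest of Sections \ref{sec:setting} and \ref{sec:main} requires three changes.

First, the test fields are now those of $\nabla^{k-1}\Cc$, and a product $\chi u$ is replaced by $\nabla^{k-1}(\chi\omega)$. Here $\omega$ is chosen so that its derivatives of order at most $k-2$ have mean zero on a ball or annulus $\Omega$ outside which $\nabla\chi=0$. For $\chi(\cdot/R)$ and $\Omega=\{R<|x|<2R\}$, the Poincar\'e inequality gives, for $1\le r<\infty$,
$$|\nabla^{k-1}(\chi\omega)-\chi u|_r+R\,|A(\chi\omega)-\chi A\omega|_r\lesssim|u|_{L^r(\Omega)}.$$
This proves Lemmas \ref{dual}(ii) and \ref{local}(ii). In Claim 2 of Theorem \ref{cc} we have $\wt v_n\to0$ in $L^r(\Omega)$ for all $r<p^*$. By the Sobolev--Poincar\'e inequality, the two differences above then tend to $0$ in $L^{p_n^*}$ and $L^{p_n}$ respectively.

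Second, $\cW$ is the kernel in $L^{p^*}$ of the first order operator $\mathcal A$ which consists of $u\mapsto Au$ and of the compatibility conditions for $u$ to be a $(k-1)$-th gradient. We use $\mathcal A^*\Cc$ in place of $A^*\Cc$. In the constant rank case, $P(\xi)$ is the orthogonal projection with kernel $\ker\mathcal A(\xi)=\ker A(\xi)\otimes\xi^{\otimes(k-1)}$. The symbol of $K$ is $-iA(\xi)^\dagger\otimes\xi^{\otimes(k-1)}$, which again has degree $-1$. The identities $APu=Au$ and $Pu=K*Au$ remain true, and so does \eqref{bil}.

Third, take $\psi$ and $\vp$ as in the proof of Lemma \ref{rank}. The bounds for $A\psi$ and $A^*\vp$ are the same as there. The number $\int\langle\partial_t^{k-1}\psi,A^*\vp\rangle\,dx$ does not change if a solution of $A\omega=0$ is added to $\psi$. Its modulus is therefore at most $C_p|A\psi|_p|A^*\vp|_q$. As $\int g\nabla g\,dx'=0$, this modulus equals $\sigma^{2-N}(|f^{(k)}|_2^2|g|_2^2+O(\sigma))$. So $\sigma$ is again bounded away from $0$.
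\end{proof}

\appendix

\section{Estimates for potentials}

Let $F$ be a finite divergence-free measure in $\R^3$ and let $v:=K*F$. The field of least $L^{3/2}$-norm with curl $F$ has the form $U=v+\nabla\xi$ and satisfies $\dv(|U|^{-1/2}U)=0$. The arguments below are standard in regularity theory.

\begin{Lem}\label{BS}
Let $F=T_\gamma$, where $\gamma$ passes through $0$, has period in $[1,2]$, and spends time at most $Mr$ in every ball of radius $r$. With constants depending only on $M$:\\
(i) $|v|\lesssim\min\{d_\gamma^{-1},d_\gamma^{-3}\}$ and $|\nabla v|\lesssim\min\{d_\gamma^{-2},d_\gamma^{-3}\}$;\\
(ii) these measures $T_\gamma$ form a relatively compact subset of $Y$;\\
(iii) $\int_{\{d_\gamma<\rho\}}(|v|^{3/2}+|U|^{3/2})\,dx\lesssim\rho^{1/2}$ for all $\rho>0$.
\end{Lem}

\begin{proof}
Part (i) follows by summing over dyadic annuli and, for large $d_\gamma$, from the fact that $T_\gamma$ has mean zero. The loop spends time at least $\min\{\rho,1\}$ in a ball of radius $\rho$ centred on it. By a covering argument, $\{d_\gamma<\rho\}\cap B(x,r)$ has volume $O(r\rho^2)$ for $\rho\le r$. Therefore
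\begin{equation}\label{vm}
\int_{B(x,r)}|v|^s\,dx\lesssim r^{3-s}\quad\text{for each fixed }s\in[1,2).
\end{equation}
So the fields $v$ are bounded in $L^{7/4}$ and are uniformly $O(|x|^{-3})$ at infinity. By Lemma \ref{local}(i) they are relatively compact in $L^1_{loc}$, hence also in $L^{3/2}$. This proves (ii).

Let $B=B(x,r)$ and let $|\cdot|_B$ denote the norm in $L^{3/2}(B)$. Let $\xi_0$ be the $3/2$-harmonic function in $B$ with the boundary values of $\xi$. By the minimality of $\xi_0$ and of $U$,
$$|\nabla\xi_0|_B\le|\nabla\xi|_B\le|\nabla\xi_0|_B+2|v|_B,\qquad|\nabla\xi_0|_B\le\tfrac12|\nabla\xi+\nabla\xi_0|_B.$$
So \eqref{bcl} gives $|\nabla\xi-\nabla\xi_0|_B^2\le16|v|_B|\nabla\xi|_B$. By the interior gradient estimate \cite{Le}, $|\nabla\xi_0|\lesssim r^{-2}|\nabla\xi_0|_B$ in $B(x,r/2)$. In view of \eqref{vm}, the function $g(r):=r^{-1}|\nabla\xi|_{B(x,r)}$ thus satisfies
$$g(\tau r)\le C\tau g(r)+C\tau^{-1}g(r)^{1/2}\quad\text{for }0<\tau\le1/2.$$
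For a fixed small $\tau$ we get $g(\tau r)\le g(r)/2+C'$. Since $g(r)\lesssim1$ for $r\ge1$, $g$ is bounded. Hence $\int_{B(x,r)}|U|^{3/2}\,dx\lesssim r^{3/2}$. For $\rho\le1$, (iii) follows by covering $\{d_\gamma<\rho\}$ with $O(1/\rho)$ balls of radius $2\rho$. For $\rho>1$ it follows from $|U|_{3/2}\le|v|_{3/2}\lesssim1$.
\end{proof}

\begin{Lem}\label{meyers}
There is $s_0>3/2$ such that $|U|_s\lesssim|v|_s$ for each $s\in(3/2,s_0)$.
\end{Lem}

\begin{proof}
Let $\langle\cdot\rangle_B$ denote the mean over a ball $B$. Test the equation for $U$ with $\chi^{3/2}(\xi-\langle\xi\rangle_{2B})$, where $\chi$ is a cut-off function for $B\subset2B$. The inequalities of Young and Sobolev--Poincar\'e give
$$\langle|\nabla\xi|^{3/2}\rangle_B\lesssim\langle|\nabla\xi|\rangle_{2B}^{3/2}+\langle|v|^{3/2}\rangle_{2B}\quad\text{for all balls }B.$$
By Gehring's lemma \cite[Chapter 6]{Gi}, for $s>3/2$ close to $3/2$ this implies
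$$\langle|\nabla\xi|^s\rangle_B\lesssim\langle|\nabla\xi|^{3/2}\rangle_{2B}^{2s/3}+\langle|v|^s\rangle_{2B}.$$
Multiply by $|B|$ and let $B$ increase to $\R^3$. Since $\nabla\xi\in L^{3/2}$, we obtain $|\nabla\xi|_s\lesssim|v|_s$.
\end{proof}

\end{document}
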